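\documentclass[preprint,amsmath,amssymb,prb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Dual Worm Algorithms for Frustrated Ising Models:\\
A Polynomial Number of Worms Suffices at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the dual worm algorithm for two-dimensional Ising models
decorrelates after a polynomial number of worms, for all couplings, frustrated
or not, and at all temperatures. On a torus with $N=L^2$ spins the
autocorrelation time is at most $12N(N+1)$ worms, provided that worms with odd
winding are not erased. The proof applies to bond variables with parity
constraints on any graph. From any initial configuration, the expected work
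needed to equilibrate is at most the equilibrium mean worm length times a
polynomial that does not depend on the frustration pattern. Long worms are
therefore the only possible cause of a superpolynomial slowdown. At any point of
the Nishimori line, including the multicritical point, the disorder-averaged
work is $O(N^3\log^2N)$. For the symmetric $\pm J$ spin glass at fixed
temperature it is $\exp O(\sqrt{L\log L})$ with high probability. As an
application, worm decoding of any matchable quantum code approaches the
maximum-likelihood error rate in expected polynomial time, at every noise level.
\end{abstract}

\maketitle

\section{Introduction}

Worm algorithms build large Monte Carlo moves out of local steps. They create two
defects and let one of them wander until the two meet again~\cite{PS}. They are
attractive for frustrated magnets, where cluster algorithms lose much of their
power. We study them for the Ising model with arbitrary real couplings,
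\begin{equation}
H=-\sum_{\langle i,j\rangle}J_{ij}s_is_j,\qquad s_i=\pm1,
\label{eq:H}
\end{equation}
at inverse temperature $\beta$. We define the autocorrelation time of a
reversible algorithm as $\tau=1/(1-\lambda_2)$, where $\lambda_2$ is the second
largest eigenvalue of its transition matrix. It bounds the integrated
autocorrelation time of every observable. The cost of a worm algorithm has two
factors: $\tau$, counted in completed worms, and the mean number of steps per
worm.

Hitchcock, S\o rensen and Alet (HSA)~\cite{HSA} constructed a geometric worm
algorithm on the dual square lattice. They proved detailed balance and measured a
dynamic exponent close to $0.46$ for the critical ferromagnet. With bond disorder
the algorithm lost to single spin flips, which they attributed to the growth of
the worms. Wang~\cite{Wang} simulated the $\pm J$ spin glass with a Metropolis
version. He observed that the correlation time counted in worms saturates as
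$\beta$ grows, while the time per worm increases exponentially.

The rigorous bounds known to us do not separate these two factors. For
ferromagnets on a graph with $n$ sites, $m$ edges and maximum degree $\Delta$,
Collevecchio, Garoni, Hyndman and Tokarev~\cite{CGHT} bounded the relaxation time
of the worm process by $4\Delta mn^4$ steps. Their proof uses the fact that
inserting defects never increases the partition function, which fails under
frustration. Tobias, Breuckmann and Placke~\cite{TBP} extended the method to
frustrated models, with a bound that depends on a defect susceptibility of the
instance. They argued nonrigorously that it is polynomial for typical instances
in the ordered part of the Nishimori line. Similarly, the bound of Jerrum and
Sinclair~\cite{JS} for perfect matchings depends on the ratio of two-defect to
defect-free configurations.

Here we show that $\tau$, counted in worms, has a polynomial bound that involves
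neither the couplings nor the temperature. We also show that the total work is at
most \emph{linear} in the mean worm length. The first result gives a stopping
rule that is valid for every instance. The second allows the running time to be
averaged over disorder.

Section~\ref{sec:alg} defines the algorithms and proves the bound on $\tau$.
Section~\ref{sec:dis} treats the Nishimori line, the spin glass, domain wall free
energies and decoding. Section~\ref{sec:disc} compares the results with other
sampling methods and states their limits. The remaining proofs are in the
appendices.

\section{Worm Algorithms on the Dual Lattice}
\label{sec:alg}

Call an edge of the dual lattice occupied if the bond it crosses is unsatisfied,
that is, if ${\rm sgn}(J_{ij})s_is_j=-1$, with ${\rm sgn}(0)=1$. Up to a
constant, the Boltzmann weight of the set $X$ of occupied edges is
\begin{equation}
w(X)=\prod_{e\in X}x_e,\qquad x_e=e^{-2\beta|J_e|}.
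\end{equation}
Let $\partial X$ be the set of dual sites that meet an odd number of edges of
$X$. Then $\partial X=S$, the set of frustrated plaquettes. With open boundaries,
each solution of $\partial X=S$ represents two opposite spin configurations. On a
torus the solutions fall into four winding sectors, one for each choice of
periodic or antiperiodic boundary conditions.

We work in a more general setting. Let $G=(V,E)$ be any connected graph without
self-loops, with $n$ sites, $m$ edges, degrees $d_v$ and $r=m-n+1\ge1$
independent cycles. Parallel edges are allowed. The weights $x_e>0$ and the even
set $S\subseteq V$ are arbitrary. Writing $+$ for symmetric difference, we define
\begin{equation}
\Omega_{uv}=\{X:\partial X=S+u+v\},\qquad
Z_{uv}=\sum_{X\in\Omega_{uv}}w(X),\qquad \mu_{uv}=w/Z_{uv}.
\end{equation}
Each $\Omega_{uv}$ has $2^r$ elements. For $u=v$ we drop the indices. Thus
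$\Omega$ is the set of \emph{closed} configurations and $\mu$ is the distribution
to be sampled. Finally, we put
\begin{gather}
\chi_u=\sum_v d_v\frac{Z_{uv}}{Z},\qquad \chi=\frac1{2m}\sum_u\chi_u\ge1,\\
\Gamma(C)=\sum_{e\in C}|\ln x_e|\quad(C\subseteq E),\qquad
\Lambda=2r+2\lceil\log_2n\rceil\,\Gamma(E).
\end{gather}

\subsection{Algorithm A (Free Windings)}

The following is the Metropolis worm of Refs.~\onlinecite{PS} and
\onlinecite{Wang}, written for a general graph. It starts from any $X\in\Omega$.
One such $X$ can be found in linear time on a spanning tree.
\begin{enumerate}
\item Choose a tail $u$ with probability $d_u/2m$ and place the head at $v=u$.
\item Choose an edge $e$ at $v$ uniformly. With probability
$\min(1,w(X+e)/w(X))$, replace $X$ by $X+e$ and move the head across $e$.
\item If $v\ne u$, go to 2. Otherwise the worm is complete.
\end{enumerate}
The length $W$ of a worm is the number of executions of step 2, rejected ones
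included. No worm is ever erased.

For a fixed tail $u$, step 2 is an irreducible random walk $K_u$ on the network
$\cN_u=\bigcup_v\Omega_{uv}$. Its \emph{links} are the pairs $\ell=\{X,X+e\}$
with $e$ incident to the head of $X$. The conductance of a link is
$c(\ell)=\min(w(X),w(X+e))$. The walk is reversible for the measure
$\nu_u(X)=d_vw(X)/Z$, $X\in\Omega_{uv}$, whose total mass is $\chi_u$. Writing
$\nabla_\ell F$ for the difference of a function $F$ across $\ell$, we have
\begin{equation}
\cE_u(F):=\frac1Z\sum_{\ell}c(\ell)(\nabla_\ell F)^2
=\langle F,(1-K_u)F\rangle_{\nu_u}.
\end{equation}

Let $Q_u(X,X')$ be the probability that a worm with tail $u$ takes $X$ to $X'$.
Reversing trajectories shows that $Q_u$ is reversible for $\mu$. So is the
transition matrix of one worm, $P=\sum_u(d_u/2m)Q_u$. By Kac's return-time
formula~\cite{LP}, the equilibrium mean length for tail $u$ is $\chi_u/d_u$, and
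hence
\begin{equation}
\langle W\rangle=\chi .
\end{equation}
Split $K_u$ into blocks on closed (c) and open (o) configurations. Then
$Q_u=K_{\rm cc}+K_{\rm co}(1-K_{\rm oo})^{-1}K_{\rm oc}$, where $K_{\rm cc}$ is
diagonal and nonnegative and $K_{\rm co}$ is the adjoint of $K_{\rm oc}$. It
follows that $P$ is positive semidefinite.

For a function $f$ on $\Omega$, let $F_u(X)$ be the expected value of $f$ at the
first closed configuration reached by $K_u$ from $X$, with $F_u=f$ on $\Omega$.
Then $(1-K_u)F_u$ vanishes off $\Omega$ and equals $(1-Q_u)f$ on $\Omega$.
Therefore
\begin{equation}
\cD(f):=\langle f,(1-P)f\rangle_\mu=\frac1{2m}\sum_u\cE_u(F_u).
\label{eq:trace}
\end{equation}
We write $\mu(h)$ for an average and
$\Ent_\mu(h)=\mu(h\ln h)-\mu(h)\ln\mu(h)$. Our main result is the following.

\begin{theorem}
\label{thm:gap}
For every $G$, $S$ and $(x_e)$, and every function $f$ on $\Omega$,
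\begin{equation}
\Var_\mu(f)\le6mr\,\cD(f),\qquad \Ent_\mu(f^2)\le6m\Lambda\,\cD(f).
\label{eq:main}
\end{equation}
In particular, algorithm A has $\tau\le6mr$ worms.
\end{theorem}

The idea is easiest to see at zero temperature. Suppose that flipping a loop
costs no net energy. Flipping only part of it may cost a great deal. However, a
worm that starts where the partial sums of the energy changes are largest never
climbs above its initial energy. This is the cycle lemma of Dvoretzky and
Motzkin~\cite{DM}. The new step, Lemma~\ref{lem:edge}, is a version for free
energies, in which the tail is weighted by a two-defect partition function. These
weights occur only in the proof, and the algorithm does not need to know them.

The other two ingredients are known. The exchange of a path between two copies in
Lemma~\ref{lem:switch} goes back to the encodings of Ref.~\onlinecite{JS}; see
Ref.~\onlinecite{CVY} for recent uses of coupled flows. The passage from
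single-edge couplings to global inequalities follows the transport-flow method of
Chen, Feng, Ju, Miao, Yin and Zhang~\cite{CFJMYZ}.

\medskip
\noindent\underline{\bf Proof of Theorem~\ref{thm:gap}}
\medskip

For each link $\ell$ of $\cN_u$, let $y(\ell)$ be the position of the head in the
end of $\ell$ that has the smaller weight. Ties are broken by a fixed rule.

\begin{lemma}
\label{lem:switch}
For any sites $u,v$ there is a coupling of $X\sim\mu_{uv}$ and $X'\sim\mu$ such
that, for all $F$ on $\cN_u$ and all positive $\rho$ on $V$,
\begin{equation}
\EE[(F(X)-F(X'))^2]\le\frac{2\sum_y\rho(y)}{Z_{uv}Z}
\sum_\ell c(\ell)\frac{Z_{y(\ell)v}}{\rho(y(\ell))}(\nabla_\ell F)^2 .
\label{eq:switch}
\end{equation}
\end{lemma}

\noindent{\it Proof.}
In every edge set $D$ with $\partial D=u+v$, fix a self-avoiding path $\gamma(D)$
from $v$ to $u$, empty if $u=v$. Such a path exists because each component of $D$
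has an even number of odd sites. Draw $X\sim\mu_{uv}$ and $Y\sim\mu$
independently. Let $\gamma(X+Y)$ visit $v=y_0,\dots,y_s=u$, and let $\gamma_j$
consist of its first $j$ edges. Put
\[
X_j=X+\gamma_j\in\Omega_{uy_j},\qquad Y_j=Y+\gamma_j\in\Omega_{y_jv}.
\]
Every edge of the path belongs to exactly one of $X$ and $Y$. Thus
$w(X_j)w(Y_j)=w(X)w(Y)$, and also $X_j+Y_j=X+Y$. The map
$(X,Y)\mapsto(X_s,Y_s)$ is therefore a weight-preserving bijection from
$\Omega_{uv}\times\Omega$ to $\Omega\times\Omega_{uv}$. Hence $X'=X_s$ has
distribution $\mu$.

Consider the links $\ell_j=\{X_{j-1},X_j\}$. A given site equals $y(\ell_j)$ for
at most two values of $j$, so the Cauchy--Schwarz inequality gives
\[
(F(X)-F(X'))^2\le2\sum_y\rho(y)\,
\sum_{j=1}^s\frac{(\nabla_{\ell_j}F)^2}{\rho(y(\ell_j))}.
\]
Now fix a link $\ell$, with lighter end $X^*$ and $y=y(\ell)$. If the route uses
$\ell$, then $X^*=X_i$ for the unique $i$ with $y_i=y$. The partner
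$Y_i\in\Omega_{yv}$ determines $(X,Y)$: the set $X^*+Y_i$ gives the path, and $y$
gives $i$. The probability of using $\ell$ is therefore at most
$w(X^*)Z_{yv}/(Z_{uv}Z)$. Since $w(X^*)=c(\ell)$, Eq.~(\ref{eq:switch}) follows.
$\blacksquare$

\begin{lemma}
\label{lem:edge}
Let $e$ be an edge that lies on a cycle, and let $p=\mu(e\in X)$. There is a
coupling of $X^0\sim\mu(\cdot\,|\,e\notin X)$ and $X^1\sim\mu(\cdot\,|\,e\in X)$
such that
\begin{equation}
p(1-p)\,\EE[(f(X^0)-f(X^1))^2]\le3\sum_u\cE_u(F_u)
\label{eq:edge}
\end{equation}
whenever each $F_u$ is a function on $\cN_u$ that agrees with $f$ on $\Omega$.
\end{lemma}

\noindent{\it Proof.}
Let $e$ join $a$ and $b$, and let $G'=G-e$, which is connected. Let $z(y)$ be the
total weight of the edge sets of $G'$ with boundary $S+y+b$, and put
$R=\sum_yz(y)$. Then
\begin{equation}
z(b)=(1-p)Z,\qquad x_ez(a)=pZ .
\label{eq:ends}
\end{equation}
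Write $\sum_u\cE_u(F_u)=\cE^0+\cE^1+\cE^*$. The three terms collect the links on
which $e$ stays empty, stays occupied, and is flipped.

Choose a tail $u$ with probability $z(u)/R$. Then choose an edge set $U$ of $G'$
with boundary $S+u+b$, with probability $w(U)/z(u)$. In $\cN_u$ the head of $U$
is at $b$ and the head of $U+e$ is at $a$. We close both of these worms.

First apply Lemma~\ref{lem:switch} in $G'$, with constraint $S$, head $v=b$ and
$\rho=z$. The partition functions $Z_{yv}$ of this problem are exactly $z(y)$, so
the ratio $Z_{yv}/\rho(y)$ in Eq.~(\ref{eq:switch}) is one. We obtain $X^0$, with
the required distribution for every $u$. The prefactor is $2R/[z(u)z(b)]$, and
the factor $R/z(u)$ cancels against the probability of $u$:
\begin{equation}
\EE[(f(X^0)-F_u(U))^2]\le\frac{2Z\cE^0}{z(b)}=\frac{2\cE^0}{1-p}.
\label{eq:leg0}
\end{equation}

Next apply Lemma~\ref{lem:switch} in $G'$, with constraint $S+a+b$, head $v=a$
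and $\rho=z$. The set $U$ has the correct distribution here too, and the
partition functions are again $z(y)$, because
\[
(S+a+b)+y+a=S+y+b .
\]
Adding $e$ to every configuration embeds this network in $\cN_u$ and multiplies
its conductances by $x_e$. We obtain $X^1$, with the required distribution, and
\begin{equation}
\EE[(F_u(U+e)-f(X^1))^2]\le\frac{2Z\cE^1}{x_ez(a)}=\frac{2\cE^1}{p}.
\label{eq:leg1}
\end{equation}
We draw $X^0$ and $X^1$ independently, given $(u,U)$.

It remains to cross $e$. The pair $(u,U)$ has probability $w(U)/R$, and the link
$\{U,U+e\}$ has conductance $\min(1,x_e)w(U)$. Since $R\ge z(a)+z(b)$,
Eq.~(\ref{eq:ends}) gives $R\min(1,x_e)\ge Z\min(p,1-p)\ge Zp(1-p)$. Hence
\begin{equation}
\EE[(F_u(U)-F_u(U+e))^2]\le\frac{\cE^*}{p(1-p)}.
\label{eq:cross}
\end{equation}
The three coefficients in Eqs.~(\ref{eq:leg0})--(\ref{eq:cross}) add up to
$3/[p(1-p)]$. The triangle inequality in $L^2$, followed by the Cauchy--Schwarz
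inequality, gives Eq.~(\ref{eq:edge}). $\blacksquare$

\medskip
We now reveal the edges one at a time. Choose $e_1,\dots,e_r$ so that $e_i$ lies
on a cycle $C_i$ of $G_i=G-\{e_1,\dots,e_{i-1}\}$. Appendix~\ref{app:order} shows
that this can be done with
\begin{equation}
\sum_{i=1}^r\bigl(2+\Gamma(C_i)\bigr)\le\Lambda .
\label{eq:order}
\end{equation}
The remaining edges form a spanning tree, so the occupations of
$e_1,\dots,e_r$ determine a closed configuration.

Let $\xi$ be the occupied subset of $\{e_1,\dots,e_{i-1}\}$. Conditioning on
$\xi$ leaves a model of the same kind on $G_i$, with constraint $S+\partial\xi$
and partition function $Z^\xi$. The probability of $\xi$ is
$\mu(\xi)=w(\xi)Z^\xi/Z$. The map $X\mapsto X\cup\xi$ embeds the networks of this
model in the $\cN_u$ and multiplies conductances by $w(\xi)$. Different $\xi$ use
disjoint sets of links. Apply Lemma~\ref{lem:edge} to $e_i$ in each conditioned
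model, with the restrictions of the functions $F_u$ of Eq.~(\ref{eq:trace}).
Denoting the conditional probability that $e_i$ is occupied by $p_\xi$, and the
coupled pair by $X^0_\xi,X^1_\xi$, we find for each $i$
\begin{equation}
\sum_\xi\mu(\xi)\,p_\xi(1-p_\xi)\,\EE[(f(X^0_\xi)-f(X^1_\xi))^2]
\le3\sum_u\cE_u(F_u)=6m\,\cD(f).
\label{eq:increment}
\end{equation}
By the law of total variance,
\[
\Var_\mu(f)=\sum_{i=1}^r\sum_\xi\mu(\xi)\,p_\xi(1-p_\xi)
\bigl(\EE f(X^0_\xi)-\EE f(X^1_\xi)\bigr)^2 .
\]
The first inequality in Eq.~(\ref{eq:main}) follows from
Eq.~(\ref{eq:increment}).

For the second we use the two-point logarithmic Sobolev inequality~\cite{DSC}. If
$g$ takes the values $g_0$ and $g_1$ with probabilities $1-p$ and $p$, and
$t=|\ln(p/(1-p))|$, then
\[
\Ent(g^2)\le t\coth(t/2)\,p(1-p)(g_1-g_0)^2,\qquad t\coth(t/2)\le2+t .
\]
Flipping $C_i$ pairs the conditioned configurations with $e_i$ empty and
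occupied, and changes $\ln w$ by at most $\Gamma(C_i)$. Thus $t\le\Gamma(C_i)$
for $p=p_\xi$. By the chain rule, $\Ent_\mu(f^2)$ is the sum over $i$ and $\xi$
of $\mu(\xi)$ times the two-point entropy with $g_j^2=\EE[f(X^j_\xi)^2]$ and
$g_j\ge0$. The triangle inequality gives
$(g_1-g_0)^2\le\EE[(f(X^0_\xi)-f(X^1_\xi))^2]$.
Equations~(\ref{eq:order}) and (\ref{eq:increment}) complete the proof.
$\blacksquare$

\medskip
{\it The geometric worm.} On the $L\times L$ torus we have $n=N=L^2$, $m=2N$ and
$r=N+1$, so that
\begin{equation}
\tau\le12N(N+1)\ \text{worms, for all couplings and all }\beta .
\label{eq:torus}
\end{equation}
The same bound holds for the undirected dual algorithm of HSA, in the form that
allows all windings. To see this, put
$\kappa_u(X)=\sum_{e\ni u}\min(1,w(X+e)/w(X))\le4$. The HSA worm moves at every
step, and its result $X'$ is kept with probability
$\min(1,\kappa_u(X)/\kappa_u(X'))$. A worm of algorithm A leaves $u$ with
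probability $\kappa_u(X)/4$ and then, apart from pauses, moves by the same rule.
For $X'\ne X$, the HSA transition probability with tail $u$ is therefore
\[
\frac{4\,Q_u(X,X')}{\max(\kappa_u(X),\kappa_u(X'))}\ge Q_u(X,X').
\]
Its Dirichlet form is thus at least $\cD$, and Eq.~(\ref{eq:main}) carries over.

\subsection{Algorithm B (Fixed Boundary Conditions)}

To simulate one boundary condition, let $\Omega_0\subseteq\Omega$ be the
corresponding winding sector and put $\pi_0=\mu(\Omega_0)$. In fact $\Omega_0$
may be any nonempty subset. One move, starting in $\Omega_0$, is as follows.
\begin{enumerate}
\item Construct a worm with algorithm A and keep the result.
\item If the configuration is not in $\Omega_0$, go to 1.
\end{enumerate}
Continuing through the unwanted sectors is also the device used by
Wang~\cite{Wang}. The move is reversible for $\mu(\cdot\,|\,\Omega_0)$.

\subsection{Performance: Algorithms A, B}

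In equilibrium, the work per autocorrelation time of algorithm A satisfies
\begin{equation}
\chi\le\tau\langle W\rangle\le6mr\,\chi ,
\label{eq:twosided}
\end{equation}
where the lower bound holds because $P$ is positive semidefinite. Thus the work
is polynomial if and only if the mean worm length is. Out of equilibrium the
worms could be much longer than $\chi$. The next theorem shows that this does not
spoil the total cost. For $0<\varepsilon\le1/4$, define
\begin{equation}
k(\varepsilon)=\bigl\lceil6m\Lambda\ln(\Lambda/\varepsilon^2)\bigr\rceil .
\end{equation}

\begin{theorem}
\label{thm:A}
From any closed configuration, $k=k(\varepsilon)$ worms of algorithm A give a
distribution within total variation distance $\varepsilon$ of $\mu$. Their
expected total length is at most $4k\chi$.
\end{theorem}

\begin{theorem}
\label{thm:B}
Algorithm B satisfies Eq.~(\ref{eq:main}) with $\mu$ replaced by
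$\mu(\cdot\,|\,\Omega_0)$ and $\cD$ by its own Dirichlet form. In particular
$\tau\le6mr$ moves. From any configuration in $\Omega_0$, $k=k(\varepsilon)$
moves give a distribution within $\varepsilon$ of $\mu(\cdot\,|\,\Omega_0)$, in
an expected number of steps at most $24k\chi/\pi_0$.
\end{theorem}

The proofs are in Appendices~\ref{app:A} and \ref{app:B}. The number
$k(\varepsilon)$ is computed from the input and does not involve $S$ or $\chi$. A
difficult instance takes longer, but its output has the same guaranteed accuracy.
For bounded degree and bounded $\beta|J_e|$,
\begin{equation}
k(\varepsilon)=O\bigl(n^2\log n\,\log(n/\varepsilon)\bigr).
\label{eq:kbounded}
\end{equation}
For a ferromagnet, $Z_{uv}\le Z$ and so $\chi\le n$. At fixed accuracy we then
get $O(n^3\log^2n)$ expected steps, compared with the $O(n^6)$ mixing bound of
Ref.~\onlinecite{CGHT} for a closely related worm process.

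\section{Disordered Models}
\label{sec:dis}

\subsection{The Nishimori Line}

Let $X_{\rm in}$ contain each edge $e$ independently with probability
$x_e/(1+x_e)$, and set $S=\partial X_{\rm in}$. For the model~(\ref{eq:H}),
$X_{\rm in}$ is the set of negative bonds, and this is Nishimori's
condition~\cite{Nishimori}. For $\pm1$ couplings with a fraction $p$ of negative
bonds it reads $p/(1-p)=e^{-2\beta}$. For Gaussian couplings on the Nishimori
line it holds conditionally on the $|J_e|$. Square brackets denote the average
over $X_{\rm in}$.

\begin{theorem}
\label{thm:N}
On every graph $[\chi]=n$, so the averaged work in Theorem~\ref{thm:A} is at most
$4nk(\varepsilon)$. On the torus with periodic boundary conditions
$[\chi/\pi_0]=4N$, so the averaged work in Theorem~\ref{thm:B} is at most
$96Nk(\varepsilon)$.
\end{theorem}

\noindent{\it Proof.}
We use the first-moment identity of Merz and Chalker~\cite{MC}, whose proof is
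short. Write $Z(S)$ for the partition function with constraint $S$, and
$Z_{\rm all}=\prod_e(1+x_e)$. The probability of $S$ is $Z(S)/Z_{\rm all}$, so
\[
[Z_{uv}/Z]=\sum_SZ(S+u+v)/Z_{\rm all}=1 .
\]
This gives $[\chi]=n$. On the torus, the periodic sector $\Omega_0$ is the one
that contains $X_{\rm in}$. The pair $(S,\Omega_0)$ has probability
$\pi_0Z(S)/Z_{\rm all}$, and there are four sectors for each $S$. Hence
$[Z_{uv}/(\pi_0Z)]=4$. Finally, $k(\varepsilon)$ does not depend on $X_{\rm in}$.
$\blacksquare$

\medskip
By Eq.~(\ref{eq:kbounded}), the $\pm J$ model is equilibrated to fixed accuracy
in $O(N^3\log^2N)$ expected steps at any fixed point of the Nishimori line. This
covers the ordered phase, the multicritical point and the paramagnet.

The linear dependence on $\chi$ is essential. Merz and Chalker found numerically
that the higher moments of $Z_{uv}/Z$ grow with distance at the multicritical
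point. A bound of higher degree in such ratios can still be combined with
Markov's inequality, but it then leaves a polynomially small fraction of the
instances uncontrolled.

\subsection{The Symmetric Spin Glass}

\begin{theorem}
\label{thm:SG}
Let the couplings on the $L\times L$ torus be independent uniform signs. For
every $\beta>0$, with probability at least $1-\delta$ over the couplings,
\begin{equation}
\chi/\pi_0\le4N\exp\Bigl(\beta\sqrt{24L\ln(4N^2/\delta)}\Bigr).
\end{equation}
Thus, for fixed $\beta$ and $\varepsilon$ and for $\delta=1/N$, algorithm B
equilibrates in $\exp O(\sqrt{L\log L})$ expected steps.
\end{theorem}

\noindent{\it Proof.}
We use the familiar bound on fluctuations of interface free energies; see
Ref.~\onlinecite{ANSW} for background. Let $\mathcal Z(J)$ be the periodic spin
partition function, and let $J^\gamma$ be $J$ with the signs reversed on a set
$\gamma$ of dual edges. Then $Z_{uv}/(\pi_0Z)$ is a sum of four ratios
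$\mathcal Z(J^\gamma)/\mathcal Z(J)$. In each of them $\gamma$ is a fixed
shortest path from $u$ to $v$, plus a subset of two fixed straight loops that
wind in the two directions. Thus $|\gamma|\le3L$.

Condition on the signs outside $\gamma$. The function
$\phi=\ln[\mathcal Z(J^\gamma)/\mathcal Z(J)]$ is odd under $J\mapsto J^\gamma$,
so its conditional mean is zero. Changing one sign changes $\phi$ by at most
$4\beta$. The bounded differences inequality~\cite{McD} gives
\[
\Pr(\phi>t)\le\exp\Bigl(-\frac{2t^2}{3L(4\beta)^2}\Bigr)
=\exp\Bigl(-\frac{t^2}{24\beta^2L}\Bigr).
\]
A union bound over the $4N^2$ ratios finishes the proof, since
$\chi/\pi_0=N^{-1}\sum_{u,v}Z_{uv}/(\pi_0Z)$. $\blacksquare$

\subsection{Domain Wall Free Energy and Decoding}

HSA estimate the domain wall free energy
$\beta\Delta F=\ln(\pi_{\rm P}/\pi_{\rm AP})$ from the frequencies of the
periodic and antiperiodic sectors. Theorem~\ref{thm:gap} supplies an error bound
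for arbitrary couplings. Over $k$ equilibrium worms, the observed frequency of a
sector of probability $\pi$ has variance at most
$2\tau\pi(1-\pi)/k\le12mr\pi/k$. By Chebyshev's inequality,
$O\bigl(N^2\varepsilon^{-2}/\min(\pi_{\rm P},\pi_{\rm AP})\bigr)$ worms determine
$\beta\Delta F$ to within a small $\varepsilon$ with any fixed confidence.

Finding the most probable sector is the task of maximum-likelihood decoding of a
matchable quantum code~\cite{DKLP,TBP}. There $G$ is the decoding graph,
$X_{\rm in}$ is the error, $S$ is the syndrome, and the sectors are the logical
classes. The graph need not be planar. Surface codes with faulty measurements and
hyperbolic surface codes are examples. Let $P_{\rm ML}$ be the failure
probability of the optimal decoder.

\begin{theorem}
\label{thm:dec}
Make $M$ independent runs of $k(\varepsilon)$ worms and output the most frequent
class among the $M$ final configurations. For every decoding graph and all error
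probabilities in $(0,1)$, this decoder takes at most $4Mnk(\varepsilon)$ steps on
average, and it fails with probability at most
\begin{equation}
(1+16/\sqrt M)\,P_{\rm ML}+M\varepsilon .
\end{equation}
\end{theorem}

\noindent{\it Proof.}
The cost follows from Theorem~\ref{thm:N}. By Theorem~\ref{thm:A}, replacing the
runs by exact samples changes the failure probability by at most $M\varepsilon$.
Given $S$, the true error has distribution $\mu$. Let $q_1\ge q_2\ge\cdots$ be
the class probabilities and put $\delta=1-q_1$, so that $P_{\rm ML}=[\delta]$.
The excess failure probability given $S$ is $\EE(q_1-q_{\rm out})$.

If $\delta<1/8$, a class other than the first can win only if at least half of
the samples lie outside the first class. By Chebyshev's inequality this has
probability at most $64\delta/(9M)$. If $\delta\ge1/8$, let $\hat q_i$ be the
observed frequencies. Then $q_1-q_{\rm out}\le2\max_i|\hat q_i-q_i|$, whose mean
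is at most $2(\sum_i\Var\hat q_i)^{1/2}\le2/\sqrt M$. In both cases the excess is
at most $16\delta/\sqrt M$. $\blacksquare$

\medskip
The cost is logarithmic in $1/\varepsilon$, so the additive term can be made
exponentially small in the code distance in polynomial time. For the fixed-tail
worm, this establishes the efficiency anticipated in Ref.~\onlinecite{TBP}, both
below and above the decoding threshold.

\section{Discussion}
\label{sec:disc}

HSA attributed the failure of the dual worm on disordered models to the size of
the worms. Equation~(\ref{eq:twosided}) shows that, up to a factor of order
$N^2$, nothing else can slow down the worm with free windings.
Equation~(\ref{eq:torus}) also gives a rigorous counterpart to the
low-temperature saturation seen by Wang.

We do not obtain polynomial work for every instance, because $\chi$ can be
exponentially large. For example, take $S=\{u,v\}$ and uniform weights $x<1/3$ on
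the square lattice. Counting self-avoiding paths shows that $Z_{uv}/Z$ is at
least a constant times $(3x)^{-{\rm dist}(u,v)}$. For perfect matchings,
reweighting by the positions of the two defects is known not to remove all such
obstacles~\cite{SVW}. Our results also do not cover the directed HSA algorithm,
or the variant that erases worms with odd winding. For the pure critical model
our bounds are far above the measured autocorrelation times.

Other methods apply to the same distributions. In two dimensions, Pfaffian
techniques give exact samples~\cite{TM} and are asymptotically faster than the
bounds proved here, but they do not extend to general graphs. The recent
approximation scheme for perfect matchings of OpenAI~\cite{OpenAI}, simplified by
Liu and Meng~\cite{LM}, gives worst-case polynomial sampling on any graph through
the standard reduction of parity constraints to matchings. It uses replicas and
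learned weights, and its bounds have very high degree. The comparison inequality
in Ref.~\onlinecite{LM} alone contains a factor $(10n)^{80}$.
Theorem~\ref{thm:N} gives a cubic average-case bound, up to logarithms, for a
single untuned worm on any bounded-degree graph with $\beta|J_e|$ bounded.

Two questions remain open here. The factor $r$ in Theorem~\ref{thm:gap} arises
from treating the edges separately, and we do not know whether $O(m)$ worms
always suffice for decorrelation. For the symmetric spin glass, we do not know
whether $\chi/\pi_0$ is typically polynomial in $L$ at fixed temperature. By
Theorem~\ref{thm:B}, this purely static bound would imply polynomial work.

\appendix

\section{Proof of Eq.~(\ref{eq:order})}
\label{app:order}

We use a construction of light cycle bases due to Rizzi~\cite{Rizzi}. Put
$h=\lceil\log_2n\rceil$. Remove sites of degree one from $G_i$ repeatedly,
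leaving its core. Split the core into chains, which are maximal paths whose
interior sites have degree two. If the core is a single cycle, it counts as one
chain and we take it as $C_i$.

Otherwise, replacing each chain by one edge gives a multigraph with minimum
degree at least three. This multigraph has a cycle of at most $2h$ edges. If it
did not, the nonbacktracking walks of length $h$ from one site would have at
least $3\cdot2^{h-1}>n$ distinct endpoints. Let $C_i$ be the corresponding cycle
of $G_i$.

Choose $e_i$ in the chain of $C_i$ that has the largest $\Gamma$. Then
$\Gamma(C_i)$ is at most $2h$ times the $\Gamma$ of that chain. Once $e_i$ is
deleted, no edge of the chain belongs to a later core. The chains chosen at
different stages are therefore disjoint, and
$\sum_i\Gamma(C_i)\le2h\Gamma(E)$. $\blacksquare$

\section{Proof of Theorem~\ref{thm:A}}
\label{app:A}

{\it Accuracy.}
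For a probability density $h$ relative to $\mu$, Miclo's inequality~\cite{Miclo}
for a reversible chain reads
\[
\Ent_\mu(h)-\Ent_\mu(Ph)\ge\langle\sqrt h,(1-P^2)\sqrt h\rangle_\mu .
\]
It follows by averaging $a\ln a\ge b\ln b+(1+\ln b)(a-b)+(\sqrt a-\sqrt b)^2$
over one transition $X\to X'$, with $a=h(X')$ and $b=Ph(X)$. Since $P$ is
positive semidefinite, the right side is at least $\cD(\sqrt h)$. By
Theorem~\ref{thm:gap}, each worm therefore multiplies the relative entropy by at
most $1-1/(6m\Lambda)$. Starting from $X$, the initial relative entropy is
\begin{equation}
\ln(1/\mu(X))\le r\ln2+\Gamma(E)\le\Lambda .
\label{eq:initial}
\end{equation}
After $k(\varepsilon)$ worms it is at most $\varepsilon^2$, and Pinsker's
inequality gives the stated accuracy.

{\it Length.}
Let $F$ be any function on $\cN_u$ and let $f$ be its restriction to $\Omega$. We
first show that
\begin{equation}
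\|F\|_{\nu_u}^2\le2\chi_u\,\mu(f^2)+8m\chi\,\cE_u(F).
\label{eq:hardy}
\end{equation}
The left side equals $\sum_vd_v(Z_{uv}/Z)\mu_{uv}(F^2)$. For each $v$, use the
coupling of Lemma~\ref{lem:switch} and the bound
$F(X)^2\le2f(X')^2+2(F(X)-F(X'))^2$. The first terms sum to $2\chi_u\mu(f^2)$.
For the second terms take $\rho(y)=\chi_y$, so that $\sum_y\rho(y)=2m\chi$. Their
sum is then at most
\[
\frac{8m\chi}{Z}\sum_\ell c(\ell)(\nabla_\ell F)^2
\sum_v\frac{d_vZ_{y(\ell)v}}{Z\chi_{y(\ell)}}=8m\chi\,\cE_u(F),
\]
which proves Eq.~(\ref{eq:hardy}).

Put $\eta=1/(16m\chi)$ and $s=1/(1-\eta)\le16/15$. Taking $f=0$ in
Eq.~(\ref{eq:hardy}) shows that the nonnegative matrix $K_{\rm oo}$ has spectral
radius at most $1-2\eta<1/s$. The matrix
\[
M_u(X,X')=\EE_X[s^W;\ \text{the worm with tail }u\text{ ends at }X']
\]
is therefore finite. It is self-adjoint for $\mu$, again by reversal of
trajectories.

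Given $f$ on $\Omega$, let $F(X)$ be the expectation of $s^tf(X_t)$, where
$X_0=X,X_1,\dots$ is the walk $K_u$ and $t\ge0$ is its first time in $\Omega$.
Then $sK_uF=F$ off $\Omega$ and $sK_uF=M_uf$ on $\Omega$. Hence, by
Eq.~(\ref{eq:hardy}),
\begin{align*}
\frac{d_u}{s}\langle f,(1-M_u)f\rangle_\mu
&=\langle F,(s^{-1}-K_u)F\rangle_{\nu_u}\\
&=\cE_u(F)-\eta\|F\|_{\nu_u}^2\ \ge\ -2\eta\chi_u\,\mu(f^2).
\end{align*}
Summing over $u$ shows that $\bar M=\sum_u(d_u/2m)M_u$ has largest eigenvalue at
most $1+2\eta s\chi$. This also bounds its norm, because its entries are
nonnegative. The total length $W_k$ of $k$ worms thus satisfies
\[
\EE_X[s^{W_k}]=(\bar M^k1)(X)\le\mu(X)^{-1/2}(1+2\eta s\chi)^k .
\]
Jensen's inequality, $\ln s\ge\eta$ and Eq.~(\ref{eq:initial}) give
\[
\EE_X[W_k]\le8m\Lambda\chi+3k\chi .
\]
Since $\Lambda\ge2$ and $\varepsilon\le1/4$, we have $k(\varepsilon)\ge8m\Lambda$.
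The right side is then at most $4k\chi$. $\blacksquare$

\section{Proof of Theorem~\ref{thm:B}}
\label{app:B}

Write $\mu_0=\mu(\cdot\,|\,\Omega_0)$. Given $f$ on $\Omega_0$, let $F(X)$ be the
expected value of $f$ at the first visit of the chain $P$ to $\Omega_0$. As in
Eq.~(\ref{eq:trace}), the Dirichlet form of algorithm B is $\cD(F)/\pi_0$. The
formulas
\[
\Var_{\mu_0}(f)=\min_a\mu_0\bigl((f-a)^2\bigr),\qquad
\Ent_{\mu_0}(f^2)=\inf_{a>0}\mu_0\bigl(f^2\ln(f^2/a)-f^2+a\bigr)
\]
have nonnegative integrands. They imply
$\Var_{\mu_0}(f)\le\Var_\mu(F)/\pi_0$ and
$\Ent_{\mu_0}(f^2)\le\Ent_\mu(F^2)/\pi_0$. The factors $\pi_0$ cancel, and
Eq.~(\ref{eq:main}) follows for algorithm B.

The transition matrix of algorithm B has the same block form as $Q_u$, with a
principal block of $P$ in place of $K_{\rm cc}$. It is therefore positive
semidefinite. Since also $\ln(1/\mu_0(X))\le\Lambda$, the accuracy argument of
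Appendix~\ref{app:A} applies unchanged.

To bound the cost, let $X_0,X_1,\dots$ be the successive closed configurations,
and let $k'$ be the number of worms in the first $k=k(\varepsilon)$ moves. By
Theorem~\ref{thm:A} and submultiplicativity~\cite{LP}, the distance from $\mu$
after $j$ worms is at most $2^{-\lfloor j/k\rfloor}$. Thus
\[
g=\sum_{j\ge0}\bigl(P^j1_{\Omega_0}-\pi_0\bigr)
\]
satisfies $|g|\le2k$ and $(1-P)g=1_{\Omega_0}-\pi_0$. It follows that
$g(X_j)+\sum_{i<j}(1_{\Omega_0}(X_i)-\pi_0)$ is a martingale with bounded
increments. The stopping time $k'$ has finite mean, and exactly $k$ of
$X_0,\dots,X_{k'-1}$ lie in $\Omega_0$. Optional stopping gives
\[
\pi_0\,\EE k'=k+\EE g(X_{k'})-g(X_0)\le5k .
\]
Finally, group the worms into blocks of $k$. Whether a block is needed is decided
before it starts. Given the past, its expected length is at most $4k\chi$ by
Theorem~\ref{thm:A}. The expected total length is therefore at most
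\[
4k\chi\,\EE\lceil k'/k\rceil\le4k\chi\,(5/\pi_0+1)\le24k\chi/\pi_0 .
\qquad\blacksquare
\]

\end{document}
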